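\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[The Euler-Maxwell system with relaxation]{A SHORT PROOF OF GLOBAL EXISTENCE AND TIME DECAY FOR THE EULER-MAXWELL SYSTEM WITH RELAXATION}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Duan's theorem on the global existence and $L^q$ decay of small smooth solutions to the three-dimensional compressible Euler-Maxwell system with velocity relaxation. Both the nonlinear a priori bound and the basic linear estimate are obtained by applying the energy identity to time derivatives of the solution. The decay rates then follow from a single continuity argument for the source term. No interactive functional, spectral expansion, time-weighted energy estimate or norm of negative order is used. The decay statement needs ten derivatives of the data in place of thirteen.
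\end{abstract}

\maketitle

Keywords: Euler-Maxwell system; small smooth solutions; decay rates; regularity loss.

\section{Introduction}

An isentropic electron fluid that moves with friction through a fixed uniform background of ions, and interacts with its own electromagnetic field, is governed by the Euler-Maxwell system
\begin{equation}\label{em}
\left\{\begin{array}{l}
\pa_t n+\na\cdot(nu)=0,\\[1mm]
\pa_t u+u\cdot\na u+\frac1n\na p(n)=-(E+u\times B)-u,\\[1mm]
\pa_t E-\na\times B=nu,\\[1mm]
\pa_t B+\na\times E=0,\\[1mm]
\na\cdot E=1-n,\quad \na\cdot B=0.
\end{array}\right.
\end{equation}
The density $n$, the velocity $u$ and the fields $E,B$ are functions of $t\geq0$ and $x\in\R^3$. The pressure is $p(n)=n^\ga$ with $\ga\geq1$, and the physical constants are normalized as in \cite{Duan}. We prescribe
\begin{equation}\label{em.id}
[n,u,E,B]|_{t=0}=[n_0,u_0,E_0,B_0],
\end{equation}
subject to
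\begin{equation}\label{em.cc}
\na\cdot E_0=1-n_0,\qquad \na\cdot B_0=0.
\end{equation}

Global smooth solutions near a constant state were constructed by Duan \cite{Duan}, by Peng-Wang-Gu \cite{PWG} on the torus, by Xu \cite{Xu} in critical Besov spaces, and by Ueda-Wang-Kawashima \cite{UWK} in $H^3$; see \cite{CPSX} for later developments. Their decay is a delicate matter, because high frequencies of the electromagnetic field decay only at the expense of derivatives. Duan obtained a rate for each component by combining three interactive functionals, an explicit formula for the linear solution operator, iterated time-weighted energy estimates and a separate high-order energy inequality. Ueda-Kawashima \cite{UK} also combined linear analysis with time-weighted energy estimates. Tan-Wang-Wang \cite{TWW} replaced the linear analysis by a hierarchy of energy inequalities and by estimates in negative Sobolev and Besov spaces. They need no smallness in $L^1$, and for smoother data they improve the $L^2$ rate of the density to $(1+t)^{-13/4}$. Xu-Mori-Kawashima \cite{XMK} obtained the $L^2$ rate $(1+t)^{-3/4}$ of the whole solution for data in $H^3\cap L^1$.

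We do not pursue these refinements. Our purpose is a short proof of the whole of \cite[Theorem 1.1]{Duan}, in the following form.

\begin{theorem}\label{thm.main}
Assume \eqref{em.cc} and write $U_0=[n_0-1,u_0,E_0,B_0]$.

{\rm (i)} For each integer $N\geq4$ there exist $\de_0,C_0>0$ with the following property. Whenever $\|U_0\|_N\leq\de_0$, the problem \eqref{em}-\eqref{em.id} has exactly one solution with
\begin{equation*}
[n-1,u,E,B]\in C([0,\infty);H^N(\R^3))\cap Lip([0,\infty);H^{N-1}(\R^3)),
\end{equation*}
and $\|[n-1,u,E,B](t)\|_N\leq C_0\|U_0\|_N$ for all $t\geq0$.

{\rm (ii)} There exist $\de_1,C_1>0$ such that, whenever
\begin{equation*}
\de:=\|U_0\|_{10}+\|[u_0,E_0,B_0]\|_{L^1}\leq\de_1,
\end{equation*}
one has, for all $t\geq0$ and $2\leq q\leq\infty$,
\begin{align*}
\|n(t)-1\|_{L^q}&\leq C_1\de\,(1+t)^{-\frac{11}{4}},\\
\|[u(t),E(t)]\|_{L^q}&\leq C_1\de\,(1+t)^{-2+\frac{3}{2q}},\\
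\|B(t)\|_{L^q}&\leq C_1\de\,(1+t)^{-\frac32+\frac{3}{2q}}.
\end{align*}
\end{theorem}

In \cite{Duan}, part (ii) is proved under the stronger assumption of smallness in $H^{13}$. Three things shorten the argument.

First, friction dissipates the time derivatives of $u$ as well as $u$, and the remaining unknowns can be read off from these through the equations. Our Lyapunov functionals are therefore plain sums of energies, with no cross terms and no coefficients to tune. Time derivatives were used in nonlinear energy estimates by Sideris-Thomases-Wang \cite{STW} for the damped Euler equations and by Peng \cite{Peng} for non-constant equilibria of the Euler-Maxwell system. They are also familiar in indirect stabilization \cite{ACK}. Here we use them in addition at each fixed frequency, where they give the pointwise bound of \cite{Duan,UK} in a few lines. The underlying mechanism is the Kalman rank condition, whose role in partially dissipative systems is explained in \cite{BZ,CLSZ}.

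Second, the linearized velocity solves a damped oscillator equation forced by $\na\times B$. This gives the extra half power in the decay of $u$ and $E$ without solving the linear system. The equation appears in \cite{Duan}, where only its divergence is used. A gain of this kind for the damped variables of symmetric relaxation systems is known from \cite{BHN}. Our treatment of the density through a damped Klein-Gordon equation follows \cite{Duan}.

Third, we run the continuity argument on one norm of the source term, with the rate $(1+t)^{-2}$. A source with this decay preserves all the algebraic linear rates at once. The lost derivatives are supplied by the uniform $H^{10}$ bound and one interpolation. Pairing a bounded high norm with decaying low norms is the classical scheme of Klainerman-Ponce \cite{KP}, and interpolation against a high norm is also used in \cite{TWW}.

Apart from textbook facts on Sobolev spaces and mollifiers, we quote only Moser's inequalities (Lemma \ref{lem.moser}) and local existence for symmetric hyperbolic systems (Lemma \ref{lem.local}).

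Our notation is as follows. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, and $\|f\|_m^2=\sum_{|\al|\leq m}\|\pa^\al f\|^2$ for that of $H^m=H^m(\R^3)$, whose inner product is $\langle\cdot,\cdot\rangle_m$. The symbol $\pa^\al$ always stands for a spatial derivative. Constants $C$ depend only on $\ga$ and on the Sobolev indices, and $A_1\sim A_2$ means $C^{-1}A_1\leq A_2\leq CA_1$. The Fourier transform is $\hat f(k)=\int e^{-ix\cdot k}f(x)\,dx$, the Hermitian product of complex vectors is $(\cdot\mid\cdot)$, and $\jk=(1+|k|^2)^{1/2}$.

Section \ref{sec.ref} reduces Theorem \ref{thm.main} to two propositions. The first is proved in Section \ref{sec.exi}. Section \ref{sec.lin} treats the linearized system, and Section \ref{sec.dec} proves the second.

\section{Reformulation of the problem}\label{sec.ref}

Put $\rho=n-1$ and $a=p'(n)/n=\ga(1+\rho)^{\ga-2}$, and group the unknowns as
\begin{equation*}
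w=[\rho,u],\qquad W=[\rho,u,E],\qquad U=[\rho,u,E,B].
\end{equation*}
The evolution equations in \eqref{em} become
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\pa_t\rho+\na\cdot u=g_1, & g_1=-\na\cdot(\rho u),\\[1mm]
\pa_tu+\ga\na\rho+E+u=g_2,\quad & g_2=-u\cdot\na u-(a-\ga)\na\rho-u\times B,\\[1mm]
\pa_tE-\na\times B-u=g_3, & g_3=\rho u,\\[1mm]
\pa_tB+\na\times E=0, &
\end{array}\right.
\end{equation}
which we abbreviate as $\pa_tU=LU+g$ with $g=[g_1,g_2,g_3,0]$.

Call $F=[F_1,F_2,F_3,F_4]$ \emph{compatible} if $\na\cdot F_3=-F_1$ and $\na\cdot F_4=0$. The source $g$ is compatible, and so is $U_0$ by \eqref{em.cc}. Since \eqref{sys} gives $\pa_t(\na\cdot E+\rho)=\pa_t\na\cdot B=0$, the solution $U(t)$ stays compatible. Hence the last line of \eqref{em} holds automatically.

We recall Moser's inequalities; see \cite[Chapter 2]{Majda} and \cite[Chapter 13, \S3]{Taylor}.

\begin{lemma}\label{lem.moser}
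If $f,h\in H^m\cap L^\infty$ and $|\al|+|\be|\leq m$, then
\begin{equation*}
\|\pa^\al f\,\pa^\be h\|\leq C(\|f\|_{L^\infty}\|h\|_m+\|h\|_{L^\infty}\|f\|_m).
\end{equation*}
If also $\|f\|_{L^\infty}\leq\frac12$, and $\Phi$ is smooth on $(-1,1)$ with $\Phi(0)=0$, then $\|\Phi(f)\|_m\leq C_{\Phi,m}\|f\|_m$.
\end{lemma}

Suppose $\|\rho\|_{L^\infty}\leq\frac12$. Then $|a-\ga|\leq C|\rho|$, and the Cauchy-Schwarz inequality and Lemma \ref{lem.moser}, applied to each product in $g$, give
\begin{align}
\|[g_2,g_3]\|_{L^1}&\leq C\|w\|\,\|U\|_1,\label{g.1}\\
\|g\|_m&\leq C\big(\|w\|_{L^\infty}\|U\|_{m+1}+\|B\|_{L^\infty}\|u\|_m\big),\qquad m\geq0.\label{g.m}
\end{align}

We shall prove the following two statements.

\begin{proposition}\label{prop.exi}
Let $N\geq4$. If $U_0$ is compatible and $\|U_0\|_N$ is small enough, then \eqref{sys} has a unique solution $U\in C([0,\infty);H^N)\cap C^1([0,\infty);H^{N-1})$ with $U(0)=U_0$. For all $t\geq0$ it satisfies $\|\rho(t)\|_{L^\infty}\leq\frac12$ and
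\begin{equation}\label{bound}
\|U(t)\|_N+\|\pa_tU(t)\|_{N-1}\leq C_0\|U_0\|_N.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop.dec}
If $U_0$ is compatible and the number $\de$ of Theorem \ref{thm.main} is small enough, then for all $t\geq0$,
\begin{equation}\label{rates}
\begin{aligned}
\|U(t)\|_3&\leq C\de(1+t)^{-\frac34},&\qquad \|U(t)\|_{L^\infty}&\leq C\de(1+t)^{-\frac32},\\
\|W(t)\|_3&\leq C\de(1+t)^{-\frac54},& \|W(t)\|_{L^\infty}&\leq C\de(1+t)^{-2},
\end{aligned}
\end{equation}
and
\begin{equation}\label{rate.rho}
\|\rho(t)\|_2\leq C\de(1+t)^{-\frac{11}{4}}.
\end{equation}
\end{proposition}

Proposition \ref{prop.exi} gives Theorem \ref{thm.main}(i). Indeed, \eqref{bound} implies the Lipschitz property, and any solution that is continuous in $H^N$ is $C^1$ in $H^{N-1}$ by the equations. Part (ii) follows from Proposition \ref{prop.dec}, the embedding $H^2\subset L^\infty$, and the inequality $\|f\|_{L^q}\leq\|f\|^{2/q}\|f\|_{L^\infty}^{1-2/q}$.

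\section{Global solutions of the nonlinear system}\label{sec.exi}

\subsection{A priori estimates}

Fix $N\geq4$. Let $\Ga$ range over the operators $\pa_t^j\pa^\al$ with $j\in\{0,1\}$ and $j+|\al|\leq N$, and set
\begin{equation*}
\tn{f}^2=\sum_\Ga\|\Ga f\|^2=\|f\|_N^2+\|\pa_tf\|_{N-1}^2.
\end{equation*}
Then
\begin{equation}\label{leib}
\|\Ga(fh)\|+\|\Ga(f\na h)-f\na\Ga h\|\leq C\tn{f}\,\tn{h}.
\end{equation}
To see this, expand by the Leibniz rule. Every term is a product $\Ga'f\,\Ga''h$, with $\Ga',\Ga''$ in the same family and of total order at most $N+1$. One of the two orders is at most $\lfloor (N+1)/2\rfloor\leq N-2$. We estimate that factor in $H^2\subset L^\infty$ and the other one in $L^2$.

\begin{theorem}[a priori estimate]\label{thm.ap}
There are $\eps>0$ and $C_0\geq1$, independent of $T$, such that every compatible solution $U\in C([0,T];H^N)\cap C^1([0,T];H^{N-1})$ of \eqref{sys} with $\sup_{[0,T]}\|U\|_N\leq\eps$ satisfies $\|\rho\|_{L^\infty}\leq\frac12$ and \eqref{bound} on $[0,T]$.
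\end{theorem}

\begin{proof}
Take $\eps\leq1$ so small that $\|\rho\|_{L^\infty}\leq\frac12$. By \eqref{g.m} and \eqref{sys},
\begin{equation}\label{ap.0}
\|g\|_{N-1}\leq C\eps\|w\|_N,\qquad \tn{U}\sim\|U\|_N\leq\eps.
\end{equation}
Lemma \ref{lem.moser}, applied to $a-\ga$ and to $\pa_ta=\ga(\ga-2)(1+\rho)^{\ga-3}\pa_t\rho$, also gives $\tn{a-\ga}\leq C\tn{\rho}$. With $b=a/n$, define
\begin{equation*}
\CE_N=\sum_\Ga\int_{\R^3}\big(b|\Ga\rho|^2+|\Ga u|^2+|\Ga E|^2+|\Ga B|^2\big)\,dx\sim\tn{U}^2.
\end{equation*}
In view of \eqref{ap.0}, it is enough to show that $\CE_N$ does not increase.

\medskip
\noindent{\it Step 1.} We claim that
\begin{equation}\label{ap.1}
\frac12\frac{d}{dt}\CE_N+\tn{u}^2\leq C\eps\tn{w}^2.
\end{equation}
Apply $\Ga$ to \eqref{sys} and keep the terms of top order on the left:
\begin{equation}\label{ap.sys}
\left\{\begin{array}{l}
(\pa_t+u\cdot\na)\Ga\rho+n\na\cdot\Ga u=R_1,\\[1mm]
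(\pa_t+u\cdot\na)\Ga u+a\na\Ga\rho+\Ga E+\Ga u=R_2-\Ga(u\times B),\\[1mm]
\pa_t\Ga E-\na\times\Ga B-\Ga u=\Ga(\rho u),\\[1mm]
\pa_t\Ga B+\na\times\Ga E=0.
\end{array}\right.
\end{equation}
The remainders
\begin{align*}
R_1&=u\cdot\na\Ga\rho-\Ga(u\cdot\na\rho)+\rho\na\cdot\Ga u-\Ga(\rho\na\cdot u),\\
R_2&=u\cdot\na\Ga u-\Ga(u\cdot\na u)+(a-\ga)\na\Ga\rho-\Ga\big((a-\ga)\na\rho\big)
\end{align*}
are commutators of the form \eqref{leib}. Hence
\begin{equation*}
\|R_1\|+\|R_2\|+\|\Ga(\rho u)\|\leq C\tn{w}^2,\qquad \|\Ga(u\times B)\|\leq C\eps\tn{w}.
\end{equation*}
Multiply the equations \eqref{ap.sys} by $b\Ga\rho$, $\Ga u$, $\Ga E$, $\Ga B$ respectively, add, and integrate. The curl terms cancel, and so do the terms $\pm\Ga E\cdot\Ga u$. Since $bn=a$, the two acoustic terms combine into $a\na\cdot(\Ga\rho\,\Ga u)$. Summing over $\Ga$, we find that the left side of \eqref{ap.1} equals
\begin{multline*}
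\sum_\Ga\int_{\R^3}\Big\{\tfrac12\big(\pa_tb+\na\cdot(bu)\big)|\Ga\rho|^2+\tfrac12(\na\cdot u)|\Ga u|^2+\Ga\rho\,\Ga u\cdot\na a\\
+bR_1\Ga\rho+\big(R_2-\Ga(u\times B)\big)\cdot\Ga u+\Ga(\rho u)\cdot\Ga E\Big\}\,dx.
\end{multline*}
The coefficients of \eqref{ap.sys} are bounded and Lipschitz in $(t,x)$, so this identity holds for $\Ga U\in C([0,T];L^2)$ by mollification in $x$ and Friedrichs' commutator lemma. The functions $\pa_tb$, $\na\cdot(bu)$, $\na\cdot u$ and $\na a$ are bounded by $C\eps$, and $\|\Ga U\|\leq C\eps$. Thus each of the six terms contributes at most $C\eps\tn{w}^2$, and \eqref{ap.1} follows.

\medskip
\noindent{\it Step 2.} We claim that, for small $\eps$,
\begin{equation}\label{ap.2}
\tn{w}\leq C\tn{u}.
\end{equation}
Using $\na\cdot E=-\rho$ and then the second equation of \eqref{sys}, we have
\begin{equation*}
\ga\|\na\rho\|_{N-1}^2+\|\rho\|_{N-1}^2=\langle\ga\na\rho+E,\na\rho\rangle_{N-1}=\langle g_2-u-\pa_tu,\na\rho\rangle_{N-1}.
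\end{equation*}
Therefore $\|\rho\|_N\leq C(\tn{u}+\|g\|_{N-1})$. The first equation of \eqref{sys} gives the same bound for $\|\pa_t\rho\|_{N-1}$. By \eqref{ap.0} we obtain $\tn{w}\leq C\tn{u}+C\eps\tn{w}$, which implies \eqref{ap.2}.

\medskip
For small $\eps$, \eqref{ap.1} and \eqref{ap.2} yield $\frac{d}{dt}\CE_N\leq0$.
\end{proof}

\subsection{Proof of global existence}

After its first equation is multiplied by $b$, \eqref{sys} is a quasi-linear symmetric hyperbolic system in the region $n>0$. The classical local theory \cite{Kato}, \cite[Chapter 2]{Majda} therefore applies.

\begin{lemma}[local existence]\label{lem.local}
Let $N\geq3$, $\|U_0\|_N\leq1$ and $\|\rho_0\|_{L^\infty}\leq\frac12$. For some $T_0=T_0(N,\ga)>0$, the system \eqref{sys} has a unique solution $U\in C([0,T_0];H^N)\cap C^1([0,T_0];H^{N-1})$ with $U(0)=U_0$ and $\inf n>0$. Uniqueness also holds on every shorter interval.
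\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop.exi}]
Let $\|U_0\|_N\leq\eps/(2C_0)$. As long as the local solution satisfies $\|U\|_N\leq\eps$, Theorem \ref{thm.ap} shows that $\|U\|_N\leq\eps/2$. By continuity, $\|U(t)\|_N$ never reaches $\eps$. Lemma \ref{lem.local} then continues the solution uniquely in steps of length $T_0$, and \eqref{bound} holds for all time.
\end{proof}

\section{The linearized system}\label{sec.lin}

In this section $U=e^{tL}F$ denotes the solution of $\pa_tU=LU$ with a compatible datum $F$, and $W$ still denotes its first three components. At each frequency $k$, with a prime for $\pa_t$,
\begin{equation}\label{lin}
\left\{\begin{array}{ll}
\hat\rho'=-ik\cdot\hat u, & \hat u'=-i\ga k\hat\rho-\hat E-\hat u,\\[1mm]
\hat E'=\hat u+ik\times\hat B,\qquad & \hat B'=-ik\times\hat E,
\end{array}\right.
\end{equation}
and the constraints $\hat\rho=-ik\cdot\hat E$, $k\cdot\hat B=0$ hold for all $t$.

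Let $S=I+\ga\,k\otimes k$, so that $I\leq S\leq\ga\jk^2I$. By the first constraint, the equation for $\hat u$ reads
\begin{equation}\label{id.1}
\hat u'+\hat u=-S\hat E.
\end{equation}
Differentiating and using $S(k\times\hat B)=k\times\hat B$, we get
\begin{equation}\label{id.2}
\hat u''+\hat u'+S\hat u=-ik\times\hat B.
\end{equation}
Now $\ga|\hat\rho|^2+|\hat E|^2=(S\hat E\mid\hat E)\leq|S\hat E|^2$ and $|k\times\hat B|=|k||\hat B|$. So these two identities bound the whole solution in terms of the velocity:
\begin{equation}\label{obs}
|\hat W|\leq C(|\hat u|+|\hat u'|),\qquad |k||\hat B|\leq C(\jk^2|\hat u|+|\hat u'|+|\hat u''|).
\end{equation}

\subsection{Time-frequency Lyapunov functional}

Set $\eta=|k|^2/\jk^4$, and note that $\eta\leq\frac14$.

\begin{theorem}\label{thm.freq}
There is $\la\in(0,1]$ such that for all $t\geq0$ and $k\in\R^3$,
\begin{equation}\label{pt.U}
|\hat U(t,k)|\leq Ce^{-\la\eta t}|\hat F(k)|.
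\end{equation}
\end{theorem}

\begin{proof}
Let $H(\hat U)=\ga|\hat\rho|^2+|\hat u|^2+|\hat E|^2+|\hat B|^2$. Every solution of \eqref{lin} satisfies the energy identity $H(\hat U)'=-2|\hat u|^2$. Since $\hat U'$ and $\hat U''$ are solutions too, the quantities
\begin{equation*}
\CE=\sum_{j=0}^2\jk^{-2j}H(\pa_t^j\hat U),\qquad D=\Big(\sum_{j=0}^2\jk^{-2j}|\pa_t^j\hat u|^2\Big)^{1/2}
\end{equation*}
satisfy $\CE'=-2D^2$. By \eqref{lin}, $|\pa_t^j\hat U|\leq C\jk^j|\hat U|$, so that $\CE\sim|\hat U|^2$. By \eqref{obs}, $|k||\hat U|\leq C\jk^2D$, that is, $\eta|\hat U|^2\leq CD^2$. Hence $\CE'\leq-2\la\eta\,\CE$ for some $\la\in(0,1]$, and \eqref{pt.U} follows.
\end{proof}

\subsection{Refined bounds for the damped components}

\begin{lemma}\label{lem.ref}
For all $t\geq0$,
\begin{align}
|\hat W(t,k)|&\leq C\big(e^{-t/2}+|k|e^{-\la\eta t}\big)|\hat F(k)|\quad\text{if }|k|\leq1,\label{pt.W}\\
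|\hat\rho(t,k)|&\leq Ce^{-t/2}|\hat F(k)|\quad\text{for all }k.\label{pt.rho}
\end{align}
\end{lemma}

\begin{proof}
Consider a damped oscillator $y''+y'+Py=f$, where $P\geq I$ is a constant real symmetric matrix. Its energy
\begin{equation*}
Q=|y'+\tfrac12y|^2+\big((P-\tfrac14I)y\mid y\big)
\end{equation*}
is comparable to $|y'|^2+(Py\mid y)$, uniformly in $P$. It satisfies $Q'+Q=2\,{\rm Re}\,(f\mid y'+\frac12y)\leq2|f|Q^{1/2}$, and so
\begin{equation}\label{osc}
Q(t)^{1/2}\leq e^{-t/2}Q(0)^{1/2}+\int_0^te^{-(t-s)/2}|f(s)|\,ds.
\end{equation}

For $|k|\leq1$, apply this to \eqref{id.2}. Here $Q(0)\leq C|\hat F|^2$, and $|f(s)|\leq C|k|e^{-\la\eta s}|\hat F|$ by \eqref{pt.U}. Since $\la\eta\leq\frac14$, it follows that $|\hat u|+|\hat u'|$ is bounded by the right side of \eqref{pt.W}. By \eqref{obs}, so is $|\hat W|$.

For any $k$, the dot product of \eqref{id.1} with $-ik$ is
\begin{equation*}
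\hat\rho''+\hat\rho'+(1+\ga|k|^2)\hat\rho=0.
\end{equation*}
Now \eqref{osc} gives $\jk|\hat\rho(t)|\leq Ce^{-t/2}\big(\jk|\hat\rho(0)|+|k||\hat u(0)|\big)$, which implies \eqref{pt.rho}.
\end{proof}

\subsection{Time-decay property}

Define
\begin{equation*}
\|F\|_X=\|F\|_7+\|[F_2,F_3,F_4]\|_{L^1}.
\end{equation*}

\begin{theorem}\label{thm.lin}
If $F$ is compatible, then $U=e^{tL}F$ satisfies the four estimates \eqref{rates} with $\|F\|_X$ in place of $\de$.
\end{theorem}

\begin{proof}
Write $\tau=1+t$ and note that $e^{-\la\eta t}\leq Ce^{-\la\eta\tau}$. Split $U$ into its parts with frequencies $|k|>1$ and $|k|\leq1$.

For $|k|>1$ we have $e^{-\la\eta\tau}\leq C(\eta\tau)^{-2}\leq C|k|^4\tau^{-2}$. By \eqref{pt.U}, the high-frequency part is at most $C\tau^{-2}\|F\|_7$ in $H^3$, and hence in $L^\infty$. This suffices for all four estimates.

For $|k|\leq1$ we have $\eta\geq|k|^2/4$. Also $|\hat F(k)|\leq C\|F\|_X$, because $\hat F_1=-ik\cdot\hat F_3$. Thus \eqref{pt.U} and \eqref{pt.W} give
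\begin{equation*}
|\hat U|+\tau^{1/2}|\hat W|\leq Ce^{-\la|k|^2\tau/8}\|F\|_X.
\end{equation*}
The Gaussian on the right has norm $C\tau^{-3/4}$ in $L^2_k$ and $C\tau^{-3/2}$ in $L^1_k$. On these frequencies the $L^2_k$ norm controls the $H^3$ norm and the $L^1_k$ norm controls the $L^\infty$ norm, which proves the theorem.
\end{proof}

\section{Time decay for the nonlinear system}\label{sec.dec}

We now prove Proposition \ref{prop.dec}. We may assume $\de>0$. Let $U$ be the solution given by Proposition \ref{prop.exi} with $N=10$, so that $\|U(t)\|_{10}\leq C_0\de$ for all $t$. It satisfies Duhamel's formula
\begin{equation}\label{duh}
U(t)=e^{tL}U_0+\int_0^te^{(t-s)L}g(s)\,ds,
\end{equation}
in which $U_0$ and $g(s)$ are compatible and $\|U_0\|_X\leq\de$.

\subsection{Time rates for the velocity and the fields}

Set
\begin{equation*}
M(t)=\de+\sup_{0\leq s\leq t}(1+s)^2\|g(s)\|_X.
\end{equation*}
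Since $U\in C([0,\infty);H^{10})$, each term of $g$ is a product of two functions that are continuous in time with values in $H^7$. Hence $M$ is finite and continuous.

For $0\leq\theta\leq2$,
\begin{equation*}
\int_0^t(1+t-s)^{-\theta}(1+s)^{-2}\,ds\leq C(1+t)^{-\theta}.
\end{equation*}
Indeed, the integrand is at most $C(1+t)^{-\theta}(1+s)^{-2}$ for $s\leq t/2$, and at most $C(1+t)^{-\theta}(1+t-s)^{-2}$ for $s\geq t/2$. Theorem \ref{thm.lin} and \eqref{duh} therefore give, with $\tau=1+t$ and $M=M(t)$,
\begin{equation}\label{boot}
\tau^{\frac34}\|U(t)\|_3+\tau^{\frac54}\|W(t)\|_3+\tau^{\frac32}\|U(t)\|_{L^\infty}+\tau^2\|W(t)\|_{L^\infty}\leq CM.
\end{equation}
We also have $\|U(t)\|_{10}\leq C_0M$. Since $\frac37\cdot\frac54>\frac12$, interpolation yields
\begin{equation*}
\|u(t)\|_7\leq C\|u(t)\|_3^{3/7}\|u(t)\|_{10}^{4/7}\leq CM\tau^{-\frac12}.
\end{equation*}
Insert these bounds into \eqref{g.1}, and into \eqref{g.m} with $m=7$:
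\begin{align*}
\|g(t)\|_X&\leq C\big(\|w\|\,\|U\|_1+\|w\|_{L^\infty}\|U\|_8+\|B\|_{L^\infty}\|u\|_7\big)\\
&\leq CM^2\big(\tau^{-\frac54-\frac34}+\tau^{-2}+\tau^{-\frac32-\frac12}\big)\leq CM^2\tau^{-2}.
\end{align*}
The first line also shows that $\|g(0)\|_X\leq C\de^2$. As $M$ is non-decreasing, there is a constant $C_2$ such that
\begin{equation*}
M(0)\leq\de+C_2\de^2,\qquad M(t)\leq\de+C_2M(t)^2\quad\text{for all }t\geq0.
\end{equation*}
If $4C_2\de<1$, then $M(0)<2\de$ and $M$ cannot take the value $2\de$. By continuity $M(t)<2\de$ for all $t$, and \eqref{boot} becomes \eqref{rates}.

\subsection{Time rate for the density}

By \eqref{g.m} with $m=2$ and \eqref{rates},
\begin{equation*}
\|g(t)\|_2\leq C\de^2\big(\tau^{-2-\frac34}+\tau^{-\frac32-\frac54}\big)\leq C\de^2(1+t)^{-\frac{11}{4}}.
\end{equation*}
We apply \eqref{pt.rho} and Plancherel's theorem to the first component of \eqref{duh}, and obtain
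\begin{equation*}
\|\rho(t)\|_2\leq Ce^{-t/2}\|U_0\|_2+C\int_0^te^{-(t-s)/2}\|g(s)\|_2\,ds\leq C\de(1+t)^{-\frac{11}{4}}.
\end{equation*}
This is \eqref{rate.rho}. Proposition \ref{prop.dec} is proved, and with it Theorem \ref{thm.main}.\qed

\end{document}
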